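# Stable and causal nonperturbative quark matter equations of state with vector interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equations of state (EoSs) of neutral, $\beta$-equilibrated matter with two and three quark flavors are constructed from the functional renormalization group (FRG) flow of the quark-meson model with $\omega$-, $\rho$- and $\phi$-backgrounds. The flow in local potential approximation, including all (pseudo)scalar fluctuations, is recast as a variational principle. This leads to an explicit class of quark regulators for which, at all couplings, the pressure is convex in the chemical potential, the entropy is non-negative and the vector condensates are unique. For a subclass we prove causality and two-sided bounds on the speed of sound. A bound on the density gives criteria for two-solar-mass stars and for a stable hybrid branch that are independent of the scalar sector. The commonly used flat regulator lies outside the class. For two flavors, and under a stated regularity assumption, we show that it gives a negative entropy at zero temperature for every vector coupling.

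## 1 Introduction

Pulsars of two solar masses [1] and the tidal signal of GW170817 [2] have made the equation of state (EoS) of cold dense matter an observational subject. Its inference from data relies on thermodynamic stability and causality, which even connect neutron star densities to perturbative QCD [3]. A microscopic EoS has to respect both.

The functional renormalization group (FRG) gives access to the EoS beyond mean field. Otto, Oertel and Schaefer computed it for the quark-meson model in local potential approximation (LPA) [4] and then added isoscalar vector mesons [5]. For one scalar parameter set per flavor content and several vector couplings, they found numerically that the repulsion stiffens the EoS, delays the hadron-quark transition and permits two-solar-mass stars with a connected hybrid branch. Vector backgrounds, including the $\rho$-meson, also appear in FRG studies of the two-flavor phase diagram [6–8]. A recent hybrid star model with vector mesons and diquarks works at mean-field level [9].

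A truncated flow, however, is not derived from a partition function, and its thermodynamic consistency is not guaranteed. The flat regulator used in [5] gives a negative entropy density in cold dense matter [10]. Otto, Busch and Schaefer found numerically, for two flavors and without vector mesons, that mass-like regulators remove this defect [11]. Recent work confirms the regulator dependence in this regime [12] and finds that diquark condensation only reduces the negative entropy [13]. To our knowledge, neither stability, causality nor positivity of the entropy has been proven for any of these flows.

Here we construct EoSs for which all three can be proven. We keep the truncation and the meson loop of [5], add the $\rho$-meson omitted there, and change the quark regulator. The stiffening observed in [5] then takes the form of inequalities valid for all couplings and densities. The central one is

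$$
\frac{\kappa n_B}{\mu_B}\;\le\; c_s^2\;\le\;\frac1\alpha+\Big(1-\frac1\alpha\Big)\frac{2\varepsilon_V}{\varepsilon+p}\,. \tag{1}
$$

Here $\varepsilon_V$ is the vector interaction energy, $\kappa\propto g_v^2$ is an explicit constant, and $0<\alpha\le3$ characterizes the regulator.

Our tool is the method of subsolutions for nonlinear parabolic equations [14]. The Hamilton-Jacobi-Bellman character of FRG flows has been stressed in [15], mainly for numerical purposes. All results below are analytical.

The model is defined in Sec. 2. In Sec. 3 the variational principle is derived and the EoS is constructed. Its consequences for the entropy, the speed of sound and hybrid stars follow in Sec. 4, and Sec. 5 concludes. Two technical proofs are given in the appendices.

## 2 Effective description of dense quark matter

### 2.1 Quark-meson truncation

The (pseudo)scalar field $\Phi$ has 4 real components for $N_f=2$ and 18 for $N_f=2+1$. The Hessian with respect to these components is written $\nabla^2$. The chiral invariants are $\rho_1=|\Phi|^2/2$ and, for three flavors, $\tilde\rho_2=\mathrm{Tr}(\Phi^\dagger\Phi)^2-\rho_1^2/3$. As in [5,16], the ultraviolet potential is

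$$
V=a_{10}\rho_1+\frac{a_{20}}2\rho_1^2+a_{01}\tilde\rho_2-c_A\xi-c_l\sigma_l-c_s\sigma_s\,, \tag{2}
$$

with the 't Hooft determinant $\xi$. The terms with $a_{01}$, $c_A$ and $c_s$ are absent for two flavors. We require only that

$$
\nabla^2V\ge c_0\rho_1-C_0\qquad\text{for some } c_0,C_0>0\,. \tag{3}
$$

Since $\mathrm{Tr}(\Phi^\dagger\Phi)^2$ is convex and $\xi$ is cubic, this holds if $a_{01}\ge0$ and $3a_{20}>2a_{01}$. Both parameter sets of [5] qualify.

The running potential is $V$ plus a scale-dependent function of the invariants. Its flow is evaluated on the set $\mathcal S$ of condensate configurations. This is the half-line $\sigma_l\ge0$ for two flavors and the wedge $0\le\sigma_l\le\sqrt2\sigma_s$ for three. The quark masses are $m_u=m_d=g_s\sigma_l/2$ and $m_s=g_s\sigma_s/\sqrt2$.

The wedge covers the whole range $0\le\tilde\rho_2\le2\rho_1^2/3$ of the invariants. For both flavor contents, a function of the invariants therefore takes all its values on $\mathcal S$. Following [5], we neglect the isovector scalar condensate and chemical potentials in the meson propagators.

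### 2.2 Vector mesons and weak equilibrium

Constant vector backgrounds shift the chemical potentials. In $\beta$-equilibrium,

$$
\begin{aligned}
\tilde\mu_u&=\tfrac13\mu_B-\tfrac23\mu_e-\tfrac12g_v\omega-\tfrac12g_\rho\rho_0\,,\\
\tilde\mu_d&=\tfrac13\mu_B+\tfrac13\mu_e-\tfrac12g_v\omega+\tfrac12g_\rho\rho_0\,,\\
\tilde\mu_s&=\tfrac13\mu_B+\tfrac13\mu_e-\tfrac1{\sqrt2}g_v\phi\,.
\end{aligned} \tag{4}
$$

Massless electrons are included with $\tilde\mu_e=\mu_e$. The model of [5] has $g_\rho=0$. We abbreviate (4) as

$$
\tilde\mu=b\,\mu_B-e\,\mu_e-\Gamma v\,,\qquad v=(m_\omega\omega,\;m_\rho\rho_0,\;m_\phi\phi)\,, \tag{5}
$$

where the vectors $b$ and $e$ list the baryon numbers and charges of all species. The vector fields add $-|v|^2/2$ to the grand potential.

## 3 Nonperturbative EoS

### 3.1 Flow equation for a general quark regulator

A three-dimensional, chirally symmetric regulator replaces the quark momentum $\ell$ by $Q_k(\ell)\ge\ell$. We describe it by the number of modes per flavor below a given regularized momentum, and by the rate at which the flow releases them:

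$$
N_k(Q)=6\int\!\frac{d^3\ell}{(2\pi)^3}\,\theta\big(Q-Q_k(\ell)\big)\le\frac{Q^3}{\pi^2}\,,\qquad D_k=-\partial_kN_k\,. \tag{6}
$$

With the Fermi function $n_F$, define for any function $X(Q)$

$$
I[X]=\sum_f\int_{m_f}^\infty\! dE\;X\Big(\sqrt{E^2-m_f^2}\Big)\big[n_F(E-\tilde\mu_f)+n_F(E+\tilde\mu_f)\big]\,. \tag{7}
$$

Because $T\ln(1+e^{-(E_0-\mu)/T})=\int_{E_0}^\infty n_F(E-\mu)\,dE$, the medium pressure of the regularized quarks is $I[N_k]$. The Wetterich equation [17] in LPA thus reads

$$
\partial_kU_k=B_k(\nabla^2U_k)+S_k+I[D_k]\,,\qquad U_\Lambda=V-I[N_\Lambda]\,, \tag{8}
$$

on $\mathcal S$ and for $0<k_{\rm IR}\le k\le\Lambda$. The term $I[N_\Lambda]$ is the usual RG-consistent completion of the initial condition [18]. The quark vacuum loop $S_k(\Phi)$ is independent of $T$ and $\tilde\mu$. We need only that it is continuous and grows at most linearly in $|\Phi|$.

The meson loop is that of [5],

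$$
B_k(M)=\frac{k^4}{12\pi^2}\,\mathrm{Tr}\,h_T(k^2+M)\,,\qquad h_T(y)=\frac{\coth(\sqrt y/2T)}{\sqrt y}=\sum_{n\in\mathbb Z}\frac{2T}{(2\pi nT)^2+y}\,. \tag{9}
$$

The function $h_T$ is positive, decreasing and strictly convex in $y>0$, and it increases with $T$. The trace inherits these properties as a function of the symmetric matrix $M$ [19]. For $k^2+M\ge\delta>0$, the loop $B_k$ is Lipschitz continuous and its thermal part vanishes exponentially as $T\to0$.

For the flat regulator [20], $Q_k=\max(\ell,k)$ and $D_k=k^3\delta(Q-k)/\pi^2$. This reproduces the flow equation of [5].

### 3.2 Variational form of the flow

We call $w_k(\Phi)$ *regular* if it has the following properties:

- $w_k-V$ depends on $\Phi$ only through the invariants and is bounded by a multiple of $1+|\Phi|$.
- It is continuously differentiable, once in $k$ and twice in $\Phi$.
- $k^2+\nabla^2w_k\ge\delta$ on $\mathcal S$ for some $\delta>0$.

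Consider bounded continuous medium terms $q_k(\Phi)$ and $\Pi(\Phi)$. The physical ones are $q_k=I[D_k]$ and $\Pi=I[N_\Lambda]$. A *trial potential* is a regular function which on $\mathcal S$ obeys

$$
\partial_kw_k\ge B_k(\nabla^2w_k)+S_k+q_k\,,\qquad w_\Lambda\le V-\Pi\,. \tag{10}
$$

We set

$$
\mathcal P[q,\Pi]=-\sup_w\;\inf_{\Phi\in\mathcal S}\;w_{k_{\rm IR}}(\Phi)\,. \tag{11}
$$

Appendix A shows that $\mathcal P$ is always finite and that every trial potential lies below any regular solution $U_k$ of the flow. Such a solution is itself a trial potential. It is therefore unique, and $\mathcal P=-\min_{\mathcal S}U_{k_{\rm IR}}$ is the usual FRG pressure before normalization. We adopt (11) as the definition of the pressure, so that the existence of a regular solution need not be assumed.

The functional $\mathcal P$ has three properties.

**(P1)** *It is nondecreasing in $q$, in $\Pi$ and in the temperature of the meson loop.* Raising any of them shrinks the set of trial potentials.

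**(P2)** *It is convex in $(q,\Pi)$.* Let $w$ and $w'$ be trial potentials for two sets of medium terms. By convexity of $B_k$, the mixture $tw+(1-t)w'$ is a trial potential for the mixed terms. Its infimum is at least $t\inf w+(1-t)\inf w'$, so the supremum in (11) is concave.

**(P3)** *For field-independent $c_k$ and $c$ one has $\mathcal P[q+c_k,\Pi+c]=\mathcal P[q,\Pi]+c+\int_{k_{\rm IR}}^\Lambda c_k\,dk$.* This follows from the substitution $w_k\to w_k-c-\int_k^\Lambda c_{k'}dk'$.

By (P1) and (P2), if the medium terms are convex in some parameters at every $k$ and $\Phi$, then so is the fully evolved pressure. It remains to find regulators with convex medium terms.

### 3.3 Admissible regulators

We call a regulator *admissible with exponent* $\alpha\in[0,3]$ if, for all $k$,

$$
Q^{-\alpha}D_k(Q)\quad\text{and}\quad Q^{-\alpha}N_\Lambda(Q)\quad\text{are non-negative and nondecreasing in }Q\,. \tag{12}
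$$

We also require that $D_k$ is polynomially bounded and that $I[D_k]$ is continuous. A family of examples is

$$
Q_k=(\ell^a+k^a)^{1/a}\,,\qquad D_k=\frac{3k^{a-1}}{\pi^2}\,Q^{3-a}\Big(1-\frac{k^a}{Q^a}\Big)^{3/a-1}\theta(Q-k)\,, \tag{13}
$$

with $0<a\le3$ and $\alpha=3-a$. The simplest admissible choices are listed below.

| $Q_k(\ell)$ | Type | $\alpha$ |
|---|---|---|
| $(\ell^3+k^3)^{1/3}$ | same $N_k$ as a sharp cutoff [21] | 0 |
| $(\ell^2+k^2)^{1/2}$ | mass-like [11] | 1 |
| $\ell+k$ | momentum shift | 2 |
| $(1+r_k)\,\ell$ | momentum rescaling | 3 |

In the last line $r_k$ increases smoothly from $r_{k_{\rm IR}}=0$, and $N_k\propto Q^3/(1+r_k)^3$. This choice suppresses all modes uniformly, much like the interaction flow of [22].

For the sharp cutoff, $S_k=(3k^2/\pi^2)\sum_f\sqrt{k^2+m_f^2}$. In the other cases the vacuum loop is restricted to $\ell\le k_\phi$, as in [11]. At $T=0$ and $|\tilde\mu_f|<k_\phi$, this is the same as switching the regulator off above $k_\phi$.

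The flat regulator is not admissible. Neither is an exponential one: condition (12) makes $N_{k_{\rm IR}}-N_\Lambda$ nondecreasing in $Q$, so this difference cannot decay at large $Q$.

Let $p_0(T,\tilde\mu)$ be the pressure (11), normalized to zero in the vacuum, plus the electron pressure. For an admissible regulator it has the following properties.

**(i)** *At $T=0$, $p_0$ is a jointly convex, nondecreasing function of the variables $y_i=|\tilde\mu_i|^{1+\alpha}$.*

For $X=D_k$ or $X=N_\Lambda$, the derivative of $I[X]$ with respect to $y_f$ vanishes for $|\tilde\mu_f|<m_f$. Above this threshold it equals

$$
\frac1{1+\alpha}\Big(\frac{Q}{|\tilde\mu_f|}\Big)^{\alpha}\,Q^{-\alpha}X(Q)\,,\qquad Q=\sqrt{\tilde\mu_f^2-m_f^2}\,. \tag{14}
$$

Both $Q/|\tilde\mu_f|$ and $Q^{-\alpha}X(Q)$ are non-negative and nondecreasing in $y_f$. Hence $I[X]$ is a sum of convex nondecreasing functions of the $y_f$, and (P1) and (P2) apply. The electron term, proportional to $y_e^{4/(1+\alpha)}$, is convex as well.

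**(ii)** *At every $T$, $p_0$ is jointly convex in $\tilde\mu$ and even in each component. It is nondecreasing in $T$.*

A Fermi function is an average of step functions [23], so that

$$
I[X](T,\tilde\mu_f)=\int_{-\infty}^{\infty}\frac{dx}{4\cosh^2(x/2)}\;I[X](0,\tilde\mu_f+Tx)\,. \tag{15}
$$

By (14) with $\alpha=0$, the integrand is convex in the chemical potentials. A symmetric average of a convex function is convex and grows with the width $T$. Again (P1) and (P2) apply. Evenness is evident from (7), and it follows that $p_0\ge0$.

**(iii)** *At $T=0$ the quark densities $n_f=\partial p_0/\partial\tilde\mu_f$ obey*

$$
n_f\tilde\mu_f\ge0\,,\qquad |n_f|\le|\tilde\mu_f|^3/\pi^2\,. \tag{16}
$$

The sign follows from (ii). Now raise $\tilde\mu_f$ from $\mu\ge0$ to $\mu'$. Since $X$ is nondecreasing, $I[X]$ grows by at most the field-independent amount $\int_\mu^{\mu'}X(E)\,dE$. By (P1) and (P3), the pressure grows by at most

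$$
\int_\mu^{\mu'}\!dE\,\Big[N_\Lambda(E)+\int_{k_{\rm IR}}^\Lambda\! dk\,D_k(E)\Big]=\int_\mu^{\mu'}\!dE\,N_{k_{\rm IR}}(E)\le\int_\mu^{\mu'}\!dE\,\frac{E^3}{\pi^2}\,.
$$

At a first-order transition $p_0$ has a kink. There $n$ denotes any subgradient, which describes a mixture of the coexisting phases. The bounds (16) hold for all subgradients.

### 3.4 Inclusion of the vector mesons

The vector gap equations and charge neutrality are the stationarity conditions of

$$
p(T,\mu_B)=\min_{\mu_e,\,v}\Big[p_0\big(T,\;b\mu_B-e\mu_e-\Gamma v\big)+\tfrac12|v|^2\Big]\,. \tag{17}
$$

By (ii), the quark-meson part of the bracket is convex and non-negative. The electron pressure and $|v|^2/2$ make the bracket strictly convex and coercive. Hence *the vector condensates and $\mu_e$ exist and are unique for all $T$, $\mu_B$ and couplings*. The uniqueness argument of [5] presupposes that the densities increase with $\tilde\mu$. Here this is a consequence of (ii).

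By the chain rule for convex functions (Theorems 23.8 and 23.9 of [24]), each baryon density $n_B\in\partial p/\partial\mu_B$ comes from densities $n\in\partial p_0/\partial\tilde\mu$ with

$$
b\cdot n=n_B\,,\qquad e\cdot n=0\,,\qquad v=\Gamma^Tn\,. \tag{18}
$$

For $g_\rho=0$ these are the equations solved in [5]. Coexisting quark phases share the same $\mu_e$ and $v$ in this construction. The vector interaction energy is

$$
\varepsilon_V=\tfrac12|v|^2=\frac{g_v^2(n_u+n_d)^2}{8m_\omega^2}+\frac{g_\rho^2(n_u-n_d)^2}{8m_\rho^2}+\frac{g_v^2n_s^2}{4m_\phi^2}\,. \tag{19}
$$

## 4 Analytical results

In Secs. 4.1–4.3 the regulator is admissible. The potential $V$, subject to (3), the couplings $g_s$, $g_v$, $g_\rho$ and the cutoffs are arbitrary.

### 4.1 Stability and entropy

The bracket in (17) is jointly convex in $(\mu_B,\mu_e,v)$ and nondecreasing in $T$. Minimization preserves both properties. Thus, throughout the phase diagram,

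$$
\frac{\partial n_B}{\partial\mu_B}\ge0\,,\qquad s=\frac{\partial p}{\partial T}\ge0\,. \tag{20}
$$

The third law also holds for the examples of Sec. 3.3 with $\alpha>0$, provided the $T=0$ flow has a regular solution. For these examples $D_k$ and $N_\Lambda$ are continuous and vanish at $Q=0$. The integrand of (15) is then continuously differentiable in the chemical potentials, uniformly in $k$ and $\Phi$. Its linear term averages to zero, so the medium terms change only by $o(T)$.

The meson loop changes by an exponentially small amount. Subtracting a field-independent term of order $o(T)$ therefore turns the $T=0$ solution into a trial potential at temperature $T$. Inserting the $T=0$ values of $\mu_e$ and $v$ into (17) gives $0\le p(T,\mu_B)-p(0,\mu_B)\le o(T)$. Hence $s=0$ at $T=0$.

These proofs use only the properties of $B_k$ listed after (9), and they remain valid if $I[N_\Lambda]$ is dropped. They therefore cover the four-dimensional mass-like scheme of [11] and establish the absence of negative entropy observed there.

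### 4.2 Speed of sound

From now on $T=0$, $n_B>0$ and $\varepsilon(n_B)=\sup_{\mu_B}[\mu_Bn_B-p(\mu_B)]$. With $m_\omega=782$ MeV and $m_\phi=1020$ MeV, define

$$
\kappa=\begin{cases}\dfrac{9g_v^2}{4m_\omega^2}\simeq28.3\,g_v^2\ \mathrm{MeV\,fm^3}\,,&N_f=2\,,\\[2ex]\dfrac{9g_v^2}{4m_\omega^2+2m_\phi^2}\simeq15.3\,g_v^2\ \mathrm{MeV\,fm^3}\,,&N_f=2+1\,.\end{cases} \tag{21}
$$

By (5), (16) and (18), the enthalpy density splits into two non-negative parts,

$$
\varepsilon+p=\mu_Bn_B=H+2\varepsilon_V\,,\qquad H=n\cdot\tilde\mu\ge0\,. \tag{22}
$$

We claim that, for $\alpha>0$, a single state bounds the energy at every other density $\lambda n_B$ with $\lambda\ge0$:

$$
\varepsilon(\lambda n_B)-\varepsilon(n_B)\ge\mu_Bn_B(\lambda-1)+\tfrac12\kappa n_B^2(\lambda-1)^2\,, \tag{23}
$$

$$
\varepsilon(\lambda n_B)-\varepsilon(n_B)\le\frac{\alpha H}{1+\alpha}\big(\lambda^{1+1/\alpha}-1\big)+\varepsilon_V(\lambda^2-1)\,. \tag{24}
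$$

*Proof of (23).* For $g_v=0$ this is convexity. Otherwise set $u=(2m_\omega,0,\sqrt2m_\phi)/(3g_v)$, omitting the last entry for two flavors. Then $\Gamma u=b$, $|u|^2=1/\kappa$ and, by (18), $u\cdot v=n_B$. The shift $(\mu_B,v)\to(\mu_B+t,\,v+tu)$ leaves $\tilde\mu$ unchanged. Equation (17) thus gives

$$
p(\mu_B+t)\le p(\mu_B)+n_Bt+\frac{t^2}{2\kappa}\,,
$$

whose Legendre transform is (23).

*Proof of (24).* Let $\gamma=1+\alpha$ and let $\tilde\mu'$ be arbitrary. Follow the straight line $y(t)=(1-t)y+ty'$ in the variables of (i), giving $\tilde\mu_i(t)$ the sign of $\tilde\mu_i$. Convexity in $y$ and in $\tilde\mu$ yields

$$
t\,[p_0(\tilde\mu')-p_0(\tilde\mu)]\ge p_0(\tilde\mu(t))-p_0(\tilde\mu)\ge n\cdot(\tilde\mu(t)-\tilde\mu)\,.
$$

Divide by $t$ and let $t\to0$. With $z_i=\tilde\mu_i'/\tilde\mu_i$,

$$
p_0(\tilde\mu')\ge p_0(\tilde\mu)+\sum_in_i\tilde\mu_i\,\frac{|z_i|^\gamma-1}{\gamma}\,. \tag{25}
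$$

Species with $\tilde\mu_i=0$ have $n_i=0$ and drop out.

Now take $\tilde\mu'=b\mu_B'-e\mu_e'-\Gamma v'$. By (18), $n_B\mu_B'=n\cdot\tilde\mu'+v\cdot v'$. Together with (25) this gives

$$
\begin{aligned}
\lambda n_B\mu_B'-p_0(\tilde\mu')-\tfrac12|v'|^2
&\le-p_0(\tilde\mu)+\sum_in_i\tilde\mu_i\Big[\lambda z_i-\frac{|z_i|^\gamma-1}{\gamma}\Big]+\lambda v\cdot v'-\tfrac12|v'|^2\\
&\le-p_0(\tilde\mu)+H\,\frac{\alpha\lambda^{1+1/\alpha}+1}{1+\alpha}+\lambda^2\varepsilon_V\,.
\end{aligned}
$$

In the second step we maximized over each $z_i$ and over $v'$. The supremum of the left side over $(\mu_B',\mu_e',v')$ is $\varepsilon(\lambda n_B)$. Subtracting $\varepsilon(n_B)=-p_0(\tilde\mu)+H+\varepsilon_V$ proves (24).

By (22), the two bounds agree to first order at $\lambda=1$. Their second-order terms bound $c_s^2=n_B^2\varepsilon''/(\varepsilon+p)$ wherever it exists, which by convexity is almost everywhere. This proves Eq. (1).

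**Causality.** Since $2\varepsilon_V\le\varepsilon+p$, every regulator with $\alpha\ge1$ gives $c_s^2\le1$ for all vector couplings. The statement also holds across non-smooth points. For $\alpha\ge1$ the right side of (24) is at most $\mu_Bn_B(\lambda^2-1)/2$, so $\varepsilon$ is concave in $n_B^2$. Hence $n_B/\mu_B$ is nondecreasing, which is the causality condition used in [3].

**Role of the repulsion.** For $\alpha=3$,

$$
c_s^2\le\frac13+\frac43\,\frac{\varepsilon_V}{\varepsilon+p}\,. \tag{26}
$$

The right side is the mean-field sound speed of massless quarks with vector repulsion, cf. [25]. It is attained for $N_f=2$ and $g_s=g_\rho=0$, so the bound is sharp. In this scheme no (pseudo)scalar interaction, however strong, can raise $c_s^2$ above $1/3$ without vector repulsion. Conversely, by (1), the conformal value is exceeded whenever $3\kappa n_B>\mu_B$.

### 4.3 Hybrid stars

From (16) and the convexity of $|n|^{4/3}$,

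$$
H\ge\pi^{2/3}\sum_f|n_f|^{4/3}\ge3n_B\,p_F(n_B)\,,\qquad p_F(n)=\Big(\frac{3\pi^2n}{N_f}\Big)^{1/3}.
$$

The Cauchy-Schwarz inequality gives $2\varepsilon_V\ge(u\cdot v)^2/|u|^2=\kappa n_B^2$. Inserting both into (22), we obtain

$$
\mu_B\ge3p_F(n_B)+\kappa n_B\,. \tag{27}
$$

No parameter of the scalar sector appears here.

For $N_f=2$ and $g_\rho=0$ one has $2\varepsilon_V/(\varepsilon+p)=\kappa n_B/\mu_B$, so (27) makes the upper bound in (1) explicit. For example, $g_v=2$ and $n_B\le0.8\ \mathrm{fm^{-3}}$ give $c_s^2<0.38$ for $\alpha=3$ and $c_s^2<0.54$ for $\alpha=2$.

Now join the quark EoS to a hadronic one, $p_H(\mu_B)$, by a Maxwell construction. As in [4], crossings below some $\mu_1$, where the quark model does not apply, are discarded. We take $p_H(\mu_1)>0$.

**Location of the transition.** Use $g_v\omega$, $g_v\phi$ and $g_\rho\rho_0$ as the variables in (17). The couplings then enter only through factors $1/g^2$ in the positive quadratic term. Hence $p(\mu_B)$ is nonincreasing in $g_v$ and $g_\rho$, and raising either coupling cannot lower the transition chemical potential.

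**Two-solar-mass stars.** Let $n_*(\mu_B)$ solve (27) with equality. Integrating $n_B\le n_*$ from any $\mu_0\in[0,\mu_B]$ gives

$$
p(\mu_B)-p(\mu_0)\le p_*(\mu_B)-p_*(\mu_0)\,,\qquad p_*=\tfrac34n_*\,p_F(n_*)+\tfrac12\kappa n_*^2\,. \tag{28}
$$

In particular $p\le p_*\le\mu_B^2/(2\kappa)$. Suppose the hadronic EoS has a stable two-solar-mass star with central chemical potential $\mu_2$. If $p_*<p_H$ on $[\mu_1,\mu_2]$, this star also exists for the hybrid EoS.

The condition holds for all $g_v$ above a finite threshold that depends on the hadronic EoS and $\mu_1$, but not on the scalar sector. The threshold is only sufficient. It is lowered if $\mu_0$ is placed at the onset of quark matter.

**Stability of the hybrid branch.** A stable hybrid branch connects to the stable hadronic one if the energy jump obeys Seidov's condition $\Delta\varepsilon<(\varepsilon_H+3p_H)/2$ [26]. Since $\Delta\varepsilon=\mu_B(n_B-n_H)$, this means $n_B<n_S$ with $n_S=\tfrac32n_H+p_H/\mu_B$. By (27), it is guaranteed if

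$$
\mu_B<3p_F(n_S)+\kappa n_S \tag{29}
$$

at the transition. This criterion can be tested along the hadronic EoS without solving a flow equation.

As an illustration, take a transition at $\mu_B=1350$ MeV, $n_H=0.5\ \mathrm{fm^{-3}}$ and $p_H=125\ \mathrm{MeV\,fm^{-3}}$. Then $n_S=0.843\ \mathrm{fm^{-3}}$, and $3p_F(n_S)$ is 1373 MeV for two flavors and 1199 MeV for three. The hybrid branch is connected for every $g_v$ in the first case and for every $g_v\ge3.5$ in the second.

### 4.4 Comparison with the flat regulator

Finally, we ask whether vector repulsion can make the change of regulator unnecessary. Consider the two-flavor flow of [5] at a $T=0$ minimizer of (17) with $0<\tilde\mu_u\le\tilde\mu_d$ and $k_{\rm IR}<\tilde\mu_d<\Lambda$. Its medium term,

$$
I[D_k]=\frac{k^4}{\pi^2E}\sum_f\theta(\tilde\mu_f-E)\,,\qquad E=\sqrt{k^2+g_s^2|\Phi|^2/4}\,,\quad g_s>0\,, \tag{30}
$$

jumps at the Fermi surfaces $E=\tilde\mu_f$, so the potential can at best be piecewise smooth.

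Let $U^\nu$ be the $T=0$ solution with both $\tilde\mu_f$ shifted by $\nu$, where $|\nu|\le\nu_0$ for some small $\nu_0>0$. We **assume** that these solutions exist and have the following properties.

- **(R1)** $U^\nu-V$ is bounded and $k^2+\nabla^2U^\nu\ge\delta>0$, uniformly in $\nu$.
- **(R2)** $U^\nu$ and $\nabla U^\nu$ are continuous in $(k,\Phi,\nu)$. The derivatives $\partial_kU^\nu$ and $\nabla^2U^\nu$ are locally bounded and continuous up to either side of the Fermi surfaces, except possibly where these meet $\Phi=0$.
- **(R3)** The pressure is differentiable at $\nu=0$, so the state is not on a first-order transition.

Under these assumptions, Appendix B proves that there is a constant $c>0$ with

$$
p(T,\mu_B)\le p(0,\mu_B)-c\,T\qquad\text{for all sufficiently small }T\,. \tag{31}
$$

The entropy is thus strictly negative at zero temperature, whatever the vector couplings.

The origin is the jump in (30), which forces a jump in the meson masses. A temperature smears this jump over a layer of width $T$. Because the meson loop is strictly convex, the smearing raises the potential at first order in $T$. This accounts for the negative entropy found at almost vanishing temperature in [13].

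## 5 Summary and conclusions

We have shown that the LPA pressure is a convex, monotone functional of the quark medium term. For regulators obeying (12), this gives two- and three-flavor EoSs with unique vector condensates, non-negative compressibility and non-negative entropy. For $\alpha\ge1$ the cold EoS is causal as well. The stiffening, the delayed transition and the connected hybrid branch found numerically in [5] are expressed by the inequalities (1), (28) and (29), which hold for every scalar parameter set.

Several limitations remain. We have not proven that regular solutions of the flow exist. The pressure (11) is defined without them and coincides with the usual one when they do. The third-law statement of Sec. 4.1 requires such a solution, and (31) is conditional on (R1)–(R3). The sign of the specific heat has not been addressed.

Admissibility also does not remove the regulator dependence of the LPA. New mass-radius curves will require a numerical solution of (8) with refitted ultraviolet parameters. Since only the quark term changes, existing codes can be used for this purpose.

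## Appendix A: Properties of the variational pressure

We use units with $\Lambda=1$ in both appendices.

**Existence of trial potentials.** Choose $K>0$ such that $B_k(0)+S_k+q_k\le K\sqrt{1+\rho_1}$ on $\mathcal S$. Let $f$ be smooth, with $f(x)=x$ for $x\le1$ and $f$ constant for $x\ge2$. Set

$$
w_k=V+(C_0+K)\,R\,f(\rho_1/R)-K(1-k)\sqrt{1+\rho_1}-K'\,.
$$

The Hessian of the second term equals $C_0+K$ for $\rho_1\le R$ and is bounded independently of $R$ elsewhere. The Hessian of the third term is at least $-K$. By (3), $\nabla^2w_k\ge0$ for large $R$. Then $B_k(\nabla^2w_k)\le B_k(0)$, and (10) holds for large $K'$.

**Finiteness.** Every trial potential is bounded below, because $V$ grows quartically. Since $B_k\ge0$, integrating (10) at $\Phi=0$ bounds $w_{k_{\rm IR}}(0)$ from above, uniformly in $w$. Hence $\mathcal P$ is finite.

**Comparison.** Let $U$ be a regular solution and $w$ a trial potential with gap $\delta$. Choose $L$ such that $B_k(M-\theta)\le B_k(M)+L\theta$ whenever $k^2+M\ge\delta$ and $0<\theta\le\delta/2$. Consider

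$$
\Delta=w-U-\theta\,[\rho_1+(L+1)(1-k)]\,.
$$

This function depends on $\Phi$ only through the invariants. It tends to $-\infty$ at large fields and is non-positive at $k=1$. If it were positive somewhere, it would attain its maximum at some $k<1$ and $\Phi\in\mathcal S$.

At that point $\partial_k\Delta\le0$ and $\nabla^2U\ge\nabla^2w-\theta$. Monotonicity of $B_k$ then gives

$$
\partial_kU\le B_k(\nabla^2w)+L\theta+S_k+q_k\le\partial_kw+L\theta\,.
$$

This implies $\partial_k\Delta\ge\theta>0$, a contradiction. Letting $\theta\to0$ proves $w\le U$.

## Appendix B: Residual entropy of the flat regulator

We construct a trial potential at temperature $T$ from the solutions $U^\nu$.

**Step 1: averaging.** Let $\langle\cdot\rangle$ be the average (15) over $\nu=Tx$, restricted to $|\nu|\le\nu_0$ and normalized. By (R1), (R2) and dominated convergence, $\bar w=\langle U^\nu\rangle$ is regular. Write $B$ for the $T=0$ meson loop and $q^\nu$ for the shifted term (30). Then

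$$
\partial_k\bar w=B(\nabla^2\bar w)+S_k+\langle q^\nu\rangle+J\,,\qquad J=\langle B(\nabla^2U^\nu)\rangle-B(\nabla^2\bar w)\ge0\,. \tag{32}
$$

The terms $B$ and $\langle q^\nu\rangle$ and the initial value $V$ differ from their finite-temperature versions by amounts that are uniformly exponentially small in $1/T$.

**Step 2: a lower bound on $J$.** Fix $k_1\in(k_{\rm IR},\tilde\mu_d)$. For $k\le k_1$, let $|\Phi|=\sigma_F(k)>0$ be the Fermi surface $E=\tilde\mu_d$. With a small $r>0$ to be fixed below, define

$$
z=\sqrt{|\Phi|^2+r^2}-\sqrt{\sigma_F^2+r^2}\,.
$$

In the layer $k\le k_1$, $|z|\le T$, one has $|E-\tilde\mu_d|\le C_1T$ for some constant $C_1$.

The derivative of $U^\nu$ along a Fermi surface and the gradient $\nabla U^\nu$ are both continuous across that surface. Hence $\partial_kU^\nu$ is continuous there too. For $\nu=Tx$ with $C_1+1\le x\le C_1+2$, the flow equation thus gives, uniformly in the layer,

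$$
B(\nabla^2U^{-\nu})-B(\nabla^2U^{\nu})=q^\nu-q^{-\nu}+o(1)\ge\frac{k^4}{\pi^2E}+o(1)\,.
$$

Since $B$ is Lipschitz continuous, the Hessians $M_\pm=\nabla^2U^{\pm\nu}$ stay a fixed distance apart. They lie in a compact set on which $B$ is strictly convex. By Jensen's inequality,

$$
J\ge\Big\langle\tfrac12B(M_+)+\tfrac12B(M_-)-B\big(\tfrac12M_++\tfrac12M_-\big)\Big\rangle\ge j>0
$$

in the layer, with $j$ independent of $T$ for small $T$.

**Step 3: a barrier.** Let $\chi>0$ be smooth, even and convex, with $\chi(t)=|t|$ for $|t|\ge1$. For $k\le k_1$ define

$$
\zeta=A(k_1-k)-T\chi(z/T)\,,\qquad\psi=F(\zeta)\,,\qquad F(\zeta)=\max(\zeta,0)^3\,e^{\beta\zeta}\,,
$$

and put $\psi=0$ for $k\ge k_1$. For $\beta>0$ one has $F''\ge\beta F'\ge0$.

By (R1) there is a $T$-independent ball outside which $\bar w_{k_{\rm IR}}$ exceeds its minimum by at least 1. Choose $A$ so large that $\zeta\ge1$, and hence $\psi\ge1$, on this ball at $k=k_{\rm IR}$. The support of $\psi$ and the size of $\partial_k\zeta$ are then bounded independently of $\beta$ and of $r,T\le1$.

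Set $w=\bar w+\eta T\psi$ with $\eta>0$. By (32),

$$
\partial_kw-B(\nabla^2w)-S_k-\langle q^\nu\rangle=J+\eta T\big[\partial_k\psi+\mathrm{Tr}(\mathcal A\,\nabla^2\psi)\big]\,, \tag{33}
$$

where $\mathcal A=-\int_0^1B'(\nabla^2\bar w+t\eta T\nabla^2\psi)\,dt$. As long as $\eta T|\nabla^2\psi|\le\delta/2$, the eigenvalues of $\mathcal A$ on the support of $\psi$ lie in a fixed interval $[a_-,a_+]$ with $a_->0$. The square bracket in (33) is then at least

$$
F'(\zeta)\,\big[\partial_k\zeta+\mathrm{Tr}(\mathcal A\,\nabla^2\zeta)+\beta a_-|\nabla\zeta|^2\big]\,. \tag{34}
$$

We now fix $r$, $\beta$ and $\eta$, in this order.

1. For $r<\sigma_F(k_1)/2$ and small $T$, the region $|\Phi|\le r$ has $z<-T$. There $\nabla^2\zeta\ge1/(3r)$, so (34) is non-negative for small $r$.
2. For $|\Phi|\ge r$ outside the layer, $|\nabla\zeta|^2\ge1/2$ and $|\nabla^2\zeta|\le1/r$. There (34) is non-negative for large $\beta$.
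3. With $r$ and $\beta$ fixed, $T|\partial_k\psi|$ and $T|\nabla^2\psi|$ are bounded uniformly in $T$. For small $\eta$ we therefore have $\eta T|\nabla^2\psi|\le\delta/2$ everywhere, and in the layer the last term of (33) is at least $-j$.

Thus (33) is non-negative everywhere.

**Step 4: conclusion.** After subtracting an exponentially small, field-independent term, $w$ is a trial potential at temperature $T$. For $\eta T\le1$,

$$
\inf w_{k_{\rm IR}}\ge\inf\bar w_{k_{\rm IR}}+\eta T\ge\langle\inf U^\nu_{k_{\rm IR}}\rangle+\eta T\,.
$$

By (R3) and the symmetry of the average, the last expression equals $\inf U^0_{k_{\rm IR}}+\eta T+o(T)$. The thermal electron pressure is of order $T^2$. Equation (11) therefore gives

$$
p_0(T,\tilde\mu)\le p_0(0,\tilde\mu)-\eta T+o(T)\,.
$$

Inserting the $T=0$ values of $\mu_e$ and $v$ into (17) proves (31) with $c=\eta/2$.
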